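\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\title[A short proof of the Brittenham--Margolis--Meakin theorem]
{A short proof of the Brittenham--Margolis--Meakin theorem,
and its extension to higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the set of idempotent $n\times n$ matrices over a division ring
$Q$, where $n\ge3$. Brittenham, Margolis and Meakin proved that the maximal
subgroup of the free idempotent generated semigroup $\IG(E)$ at an idempotent
of rank one is $Q^*$. We prove this in about a page, using only the defining
relations of $\IG(E)$ and elementary linear algebra. A short further argument
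proves their conjecture that the group in rank $r$ is $\GL_r(Q)$, in the whole
range $1\le r\le n-2$. This was previously known for $r=1$ and for $r<n/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a division ring and let $E$ be the set of idempotents of $M_n(Q)$.
The \emph{free idempotent generated semigroup} $S=\IG(E)$ has a generator
$[t]$ for each $t\in E$, and defining relations
\[
  [s][t]=[st]\qquad\text{whenever }\{st,ts\}\cap\{s,t\}\ne\emptyset .
\]
(The condition implies that $st\in E$.) There is a homomorphism
$\phi\colon S\to M_n(Q)$ with $\phi([t])=t$. For $e\in E$, the
\emph{maximal subgroup} $H_e$ of $S$ is the group of units of the monoid
$[e]S[e]$. The main theorem of \cite{BMM} is the following.

\begin{mainthm}[Brittenham, Margolis and Meakin]\label{A}
If $n\ge3$ and $e\in E$ has rank $1$, then $H_e$ is isomorphic to the
multiplicative group $Q^*$.
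\end{mainthm}

\subsection*{Previous work}
The proof in \cite{BMM} has four stages.
\begin{enumerate}
\item[(i)] The group $H_e$ is identified with a fundamental group of the
Graham--Houghton complex. This is a theorem of \cite{BMM09}, based on
Nambooripad's structure theory \cite{Nam}.
\item[(ii)] The $2$-cells are determined, by showing that every $2\times2$
rectangular band of matrices is a singular square.
\item[(iii)] A covering space with deck group $Q^*$ is constructed.
\item[(iv)] The cover is shown to be simply connected. For $n=3$, a spanning
tree is built in five steps and the other edges are eliminated by explicit
lists of $4$-cycles. An induction on $n$, with further cases, follows.
\end{enumerate}
It is conjectured in \cite[Section~5]{BMM} that $H_e\cong\GL_r(Q)$ when $e$
has rank $r<n-1$, at least if $r<n/2$. Dolinka and Gray \cite{DG} proved this
for $r<n/3$, by a long analysis of a presentation obtained from (i). This
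gives a second proof of Theorem~\ref{A} when $n\ge4$. The higher ranks are
recorded as an open problem in \cite{DG} and, more recently, in \cite{EGMR}.

Gould and Yang \cite{GY} gave a short algebraic proof of the analogue of
Theorem~\ref{A} for free group acts, and later treated independence algebras
without constants \cite{YG}. Those settings do not include vector spaces.
The argument of \cite{GY} uses general structure theorems for $\IG(E)$, and
the fact that the elements of rank one form a completely simple semigroup,
which fails for matrices.

\subsection*{What is new}
Section~\ref{one} is a complete proof of Theorem~\ref{A} from the presentation
above. It uses none of (i)--(iv) and quotes no result of semigroup theory or
topology. It needs no coordinates and treats all $n\ge3$ at once. The idea is
to follow a single vector through a product of idempotents. The effect of each
factor in $S$ depends only on where it sends that vector (Lemma~\ref{move}),
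and a closed path of vectors can either be shortened or lies in a plane
(Lemma~\ref{loop}).

The first of these lemmas holds unchanged in every rank. In
Section~\ref{higher}, which is not needed for Theorem~\ref{A}, we extend the
second and so prove the conjecture.

\begin{mainthm}\label{B}
If $e\in E$ has rank $r$ with $1\le r\le n-2$, then $H_e\cong\GL_r(Q)$.
\end{mainthm}

To our knowledge this is new whenever $r\ge2$ and $r\ge n/3$. The range cannot
be enlarged in general, since $H_e$ is free for $r=n-1$
\cite[Section~5]{BMM}.

\subsection*{Sources of ideas}
The relation $\alpha v=1$ between rows and columns is the one that defines the
cover in \cite{BMM}. Calculating directly in $\IG(E)$ is in the spirit of
\cite{GY}. In Lemma~\ref{move}, the projection $p$ plays the part of a
singularizing idempotent \cite{Nam}, and part (b) is a form of FitzGerald's
rewriting of products of idempotents \cite{Fitz}. Behind Lemmas~\ref{loop}
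and~\ref{fibre} is the classical fact that the independence complex of a
matroid of rank at least three is simply connected; see \cite{Bj}. The
induction in Lemma~\ref{boxes} imitates the Fadell--Neuwirth fibration of
configuration spaces \cite{FN}. We prove everything we need of these ideas.

\section{Proof of Theorem~\ref{A}}\label{one}

We regard the columns $Q^n$ as a right vector space. The letters $u,v,w,z$
denote nonzero columns, and $\alpha,\beta,\gamma$ denote rows. The idempotents
of rank one are the matrices $v\alpha$ with $\alpha v=1$. For such a matrix
and any $t\in E$, the following are among the defining relations of $S$:
\begin{align}
 [t][v\alpha]&=[v\alpha]\quad\text{and}\quad[v\alpha][t]=[v\alpha t]
      &&\text{if } tv=v,\label{R1}\\
 [t][v\alpha]&=[tv\alpha]
      &&\text{if } \alpha t=\alpha.\label{R2}
\end{align}
Put
\[
  X_v=\{x\in S:\ [t]x=x\text{ for all }t\in E\text{ with }tv=v\}.
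\]
By \eqref{R1}, $[v\alpha]S\subseteq X_v$ whenever $\alpha v=1$.

Call a family of columns \emph{compatible} if its members have a common left
inverse, that is, if a single $\alpha$ satisfies $\alpha v=1$ for every member
$v$. Linearly independent columns are compatible. For compatible $u,v$ define
\[
  T_{uv}\colon X_v\to X_u,\qquad T_{uv}(x)=[u\alpha]x,
  \qquad\text{where }\alpha u=\alpha v=1 .
\]

\begin{lemma}\label{move}
The map $T_{uv}$ does not depend on the choice of $\alpha$. Moreover:
\begin{enumerate}
\item[(a)] $T_{vv}=\id$, and $T_{uv}T_{vw}=T_{uw}$ for every compatible triple
$u,v,w$. In particular, $T_{uv}T_{vu}=\id$.
\item[(b)] If $t\in E$ and $tv=u$, then $u,v$ are compatible and
$[t]x=T_{uv}(x)$ for all $x\in X_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in E$ whose image is the span of $u$ and $v$, so that $pu=u$ and
$pv=v$. For $x\in X_v$, the definition of $X_v$ and \eqref{R1} give
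\[
  [u\alpha]x=[u\alpha][p]x=[u\alpha p]x .
\]
The equations $\alpha u=\alpha v=1$ determine $\alpha$ on the image of $p$, so
$\alpha p$ does not depend on the choice of $\alpha$.

(a) The idempotent $v\alpha$ fixes $v$, so $[v\alpha]x=x$ for $x\in X_v$. If
$\alpha u=\alpha v=\alpha w=1$, then $[u\alpha][v\alpha]=[u\alpha]$ by
\eqref{R2}.

(b) Choose $\gamma$ with $\gamma u=1$ and put $\alpha=\gamma t$. Then
$\alpha t=\alpha$ and $\alpha u=\alpha v=1$. By \eqref{R2},
$[t]x=[t][v\alpha]x=[u\alpha]x$.
\end{proof}

\begin{lemma}\label{loop}
Let $n\ge3$. If each two consecutive terms of $v_0,v_1,\dots,v_k=v_0$ are
compatible, then $T_{v_0v_1}T_{v_1v_2}\cdots T_{v_{k-1}v_k}=\id$.
\end{lemma}

\begin{proof}
Take a shortest counterexample. Consecutive terms are distinct, since
$T_{vv}=\id$. They are therefore linearly independent, because $u=vq$ and
$\alpha u=\alpha v=1$ force $q=1$. No three consecutive terms are independent,
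since otherwise Lemma~\ref{move}(a) would let us delete the middle one. Thus
each $v_{i+1}$ lies in the span of $v_{i-1}$ and $v_i$, and so all the terms
lie in the plane spanned by $v_0$ and $v_1$.

As $n\ge3$, there is a column $z$ outside this plane. Each triple
$v_{i-1},z,v_i$ is independent, so $T_{v_{i-1}v_i}=T_{v_{i-1}z}T_{zv_i}$. The
product now telescopes to $T_{v_0z}T_{zv_0}=\id$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $e=v\alpha$ with $\alpha v=1$. For $h\in[e]S[e]$ put
$\lambda(h)=\alpha\phi(h)v\in Q$. Then $\phi(h)v=e\phi(h)v=v\lambda(h)$, so
$\lambda$ is a homomorphism of multiplicative monoids. We claim that
\begin{equation}\label{kernel}
  \lambda(h)=1\quad\Longrightarrow\quad h=[e].
\end{equation}
Suppose that $\lambda(h)=1$. Write $h=[t_1]\cdots[t_k]$, and put $v_k=v$ and
$v_{i-1}=t_iv_i$. Then $v_0=\phi(h)v=v$, so no $v_i$ is zero. Since
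$[e]\in X_v$, Lemmas~\ref{move}(b) and~\ref{loop} give
\[
  h=[t_1]\cdots[t_k][e]=T_{v_0v_1}\cdots T_{v_{k-1}v_k}([e])=[e].
\]
This proves \eqref{kernel}. Hence $\lambda$ restricts to an injective
homomorphism $H_e\to Q^*$.

Now let $q\in Q^*$. Choose $w$ independent of $v$, and rows $\beta,\gamma$
with $\beta v=\beta w=1$ and $\gamma w=\gamma vq=1$. The idempotent $w\beta$
sends $v$ to $w$, and the idempotent $vq\gamma$ sends $w$ to $vq$. So
$h_q=[e][vq\gamma][w\beta][e]$ has $\lambda(h_q)=q$. By \eqref{kernel},
$h_qh_{q^{-1}}=h_{q^{-1}}h_q=[e]$. Thus $h_q\in H_e$, and
$\lambda\colon H_e\to Q^*$ is an isomorphism.
\end{proof}

\section{Higher rank: proof of Theorem~\ref{B}}\label{higher}

An \emph{$r$-frame} is an $n\times r$ matrix with linearly independent
columns, or equivalently one with a left inverse. The idempotents of rank $r$
are the matrices $v\alpha$, where $v$ is an $r$-frame and $\alpha v=I_r$.
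Relations \eqref{R1} and \eqref{R2}, the definitions of $X_v$, compatibility
and $T_{uv}$, and Lemma~\ref{move} with its proof all hold word for word for
$r$-frames. Here $\alpha,\beta,\gamma$ are $r\times n$ matrices, $1$ means
$I_r$, and the span of some frames means the span of all their columns.

It remains to extend Lemma~\ref{loop}, and for this we use fundamental groups
of $2$-complexes. ``Simply connected'' will include ``connected''. For a
subspace $W$ of $Q^n$, let $F(W)$ be the simplicial complex whose simplices
are the sets of one, two or three vectors of $Q^n$ that are linearly
independent modulo $W$.

\begin{lemma}\label{fibre}
Let $W$ have codimension $c$. Then $F(W)$ is nonempty if $c\ge1$, connected if
$c\ge2$, and simply connected if $c\ge3$.
\end{lemma}

\begin{proof}
The first claim is clear. Two nonadjacent vertices span the same line modulo
$W$, so they have a common neighbour if $c\ge2$. Let $c\ge3$, and suppose that
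some closed edge path is not null-homotopic. Take a shortest one. No three
consecutive vertices form a triangle, so modulo $W$ the whole path lies in the
plane spanned by its first two vertices. A vector outside this plane forms a
triangle with every edge of the path. Hence the path is null-homotopic, a
contradiction.
\end{proof}

Let $A_1,\dots,A_r$ be disjoint nonempty sets of vectors whose union is
linearly independent. We call the set $B=A_1\times\dots\times A_r$ of
$r$-frames a \emph{box} of dimension $d=\sum_i(|A_i|-1)$. Its span
$\langle B\rangle$ has dimension $r+d$. The frames in a box are compatible:
take a linear map $Q^n\to Q^r$ that sends all of $A_i$ to the $i$th standard
basis vector, for each $i$.

Let $C_r$ be the $2$-complex whose cells are the boxes of dimension at most
two. Its vertices are the $r$-frames. An edge replaces one column of a frame
by a vector outside the span of that frame. A $2$-cell is a triangle (one
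$A_i$ has three elements) or a square (two of the $A_i$ have two elements),
attached along the cycle formed by the edges it contains.

\begin{lemma}\label{boxes}
If $1\le r\le n-2$, then $C_r$ is simply connected.
\end{lemma}

\begin{proof}
We use induction on $r$. Since $C_1=F(0)$, Lemma~\ref{fibre} gives the case
$r=1$. Let $r\ge2$. For a $d$-cell $B$ of $C_{r-1}$ put
$F_B=F(\langle B\rangle)$. If $A$ is a simplex of $F_B$, then $B\times A$ is a
box of $r$-frames. The codimension of $\langle B\rangle$ is
$n-(r-1+d)\ge3-d$. So by Lemma~\ref{fibre}, $F_B$ is simply connected if $B$
is a vertex, connected if $B$ is an edge, and nonempty in all cases.

Write the vertices of $C_r$ as $(a,x)$, where $a$ is a vertex of $C_{r-1}$ and
$x$ is a vertex of $F_a$. Call the simply connected subcomplex
$\{a\}\times F_a$ the \emph{fibre} over $a$, and choose a vertex $\hat a$ in
it. Every edge of $C_r$ either lies in a fibre or is \emph{horizontal},
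meaning that it joins $(a,x)$ to $(b,x)$ for some edge $ab$ of $C_{r-1}$ and
some vertex $x$ of $F_{ab}$.

For such an edge, consider a path that runs from $\hat a$ to $(a,x)$ in the
fibre over $a$, crosses to $(b,x)$, and runs to $\hat b$ in the fibre over
$b$. Let $\ell_{ab}$ be its homotopy class relative to its endpoints. This
class does not depend on the paths chosen in the fibres, as these are simply
connected. Nor does it depend on $x$. Indeed, adjacent vertices $x,y$ of
$F_{ab}$ give the same class because of the square $\{a,b\}\times\{x,y\}$, and
$F_{ab}$ is connected. Clearly $\ell_{ba}=\ell_{ab}^{-1}$. Since $C_{r-1}$ and
the fibres are connected, these paths show that $C_r$ is connected.

Let $B$ be a $2$-cell of $C_{r-1}$. We may use one vertex $x$ of $F_B$ to
compute $\ell$ on every edge of $B$. The product of these classes around $B$
is then conjugate to the boundary of the $2$-cell $B\times\{x\}$, and so is
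trivial. Therefore $\ell$ induces a homomorphism
\[
  \pi_1(C_{r-1},a)\longrightarrow\pi_1(C_r,\hat a).
\]
It is onto. To see this, take an edge loop at $\hat a$ whose successive
horizontal edges lie over $a_0a_1,\dots,a_{m-1}a_m$, where $a_0=a_m=a$. Each
intervening path lies in a fibre and can be rerouted through the chosen vertex
of that fibre. So the loop has class
$\ell_{a_0a_1}\cdots\ell_{a_{m-1}a_m}$. By induction $\pi_1(C_{r-1},a)$ is
trivial, and hence so is $\pi_1(C_r,\hat a)$.
\end{proof}

\begin{lemma}\label{loopr}
If $1\le r\le n-2$, then Lemma~\ref{loop} holds for $r$-frames.
\end{lemma}

\begin{proof}
The frames in a box are compatible. So by Lemma~\ref{move}(a), the product of
the maps $T$ is the identity along an edge followed by its reverse, and around
any $2$-cell of $C_r$. By Lemma~\ref{boxes}, it is the identity along every
closed edge path in $C_r$. It therefore suffices to write each $T_{uv}$ as the
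product along an edge path from $u$ to $v$.

Let $\alpha u=\alpha v=I_r$. Replace the columns of $u$ by the corresponding
columns of $v$ one at a time, skipping those that already agree. This gives
matrices $u=w_0,w_1,\dots,w_m=v$, all with left inverse $\alpha$, and so
$T_{uv}=T_{w_0w_1}\cdots T_{w_{m-1}w_m}$ by Lemma~\ref{move}(a). In passing
from $w_{j-1}$ to $w_j$, one column changes by a nonzero vector of
$\ker\alpha$. Since $\alpha$ is injective on the span of $w_{j-1}$, the new
column lies outside that span. Hence $w_{j-1}w_j$ is an edge of $C_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $e=v\alpha$ with $\alpha v=I_r$. As before, $\lambda(h)=\alpha\phi(h)v$
defines a monoid homomorphism $[e]S[e]\to M_r(Q)$ with $\phi(h)v=v\lambda(h)$.

Suppose that $h=[t_1]\cdots[t_k]\in[e]S[e]$ has $\lambda(h)=I_r$. Put $v_k=v$
and $v_{i-1}=t_iv_i$. Then $v_0=v$, and each $v_i$ is a frame because
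$\alpha t_1\cdots t_i$ is a left inverse of it. Lemmas~\ref{move}(b)
and~\ref{loopr} give $h=h[e]=[e]$. So \eqref{kernel} holds, and $\lambda$
embeds $H_e$ in $\GL_r(Q)$.

Let $g\in\GL_r(Q)$. Since $C_r$ is connected, there is an edge path
$vg=w_0,w_1,\dots,w_m=v$. Let $\beta_j$ be a common left inverse of $w_{j-1}$
and $w_j$. The idempotent $w_{j-1}\beta_j$ sends $w_j$ to $w_{j-1}$, so
\[
  h_g=[e][w_0\beta_1][w_1\beta_2]\cdots[w_{m-1}\beta_m][e]
\]
has $\lambda(h_g)=g$. By \eqref{kernel}, $h_{g^{-1}}$ is a two-sided inverse
of $h_g$ in $[e]S[e]$. Thus $h_g\in H_e$, and
$\lambda\colon H_e\to\GL_r(Q)$ is an isomorphism.
\end{proof}

\end{document}
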